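\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz-cd,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\tY}{\widetilde{Y}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Lusztig varieties that are not Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

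\begin{document}

\begin{abstract}
We construct permutations $w$ such that, for every regular semisimple matrix, the ring of regular functions on the open Lusztig variety of $w$ is not finitely generated. The closed Lusztig variety is then not of Fano type and has an infinitely generated Cox ring, although it degenerates to a union of Richardson varieties. We deduce that Hilbert's fourteenth problem has a negative answer for the conjugation action of a Borel subgroup on a Bruhat cell of $\GL_n$. The proof rests on a description of the coordinate rings of Lusztig varieties of positive braids as upper bounds of cluster seeds drawn on a cylinder.
\end{abstract}

\maketitle

\section{Introduction}

Richardson varieties are close relatives of toric varieties. The open Richardson variety $R_{v,w}$ is an affine variety whose coordinate ring is a locally acyclic cluster algebra \cite{CGGLSS,GLSB}. Its closure $\overline{R}_{v,w}$ is of Fano type \cite{KS}, so the Cox ring of $\overline R_{v,w}$ is finitely generated \cite{BCHM}. Gorsky, Kim and Sherman-Bennett \cite{GKSB} showed that $\overline R_{v,w}$ is toric exactly when $R_{v,w}$ is a torus. They asked whether the torus action coming from the cluster structure always extends to $\overline R_{v,w}$, and Bossinger, M.~Gorsky and Simental \cite{BGS} proved that it does.

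This paper asks whether this picture survives when Richardson varieties are glued together and smoothed. Let $K$ be an algebraically closed field of characteristic zero, let $\gamma\in\GL_n(K)$ have distinct eigenvalues, and let $w\in S_n$. The \emph{open Lusztig variety} is
\[
Y_w(\gamma)=\{\CF\in\Fl(n)\ :\ \CF\text{ and }\gamma\CF\text{ are in relative position }w\},
\]
and the \emph{closed Lusztig variety} $\overline Y_w(\gamma)$ is its closure. These varieties were introduced in \cite{Lus79} and underlie the theory of character sheaves \cite{Lus85}. For a Coxeter element $w$, the variety $\overline Y_w(\gamma)$ is the permutohedral toric variety. Knutson, Sanchez and Sherman-Bennett \cite{KSSB} degenerate closed Lusztig varieties to unions of Richardson varieties. Brosnan, Hong and Lee \cite{BHL} show that they share many properties with Richardson varieties: they are normal, they have rational singularities, and their ample line bundles have no higher cohomology.

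Our main result is that finite generation is lost in the smoothing.

\begin{theorem}\label{thm: main}
Let $n\ge 56$ be divisible by $4$. There is an explicit $n$-cycle $w\in S_n$ with the following property. For every $\gamma\in \GL_n(K)$ with distinct eigenvalues, $Y_w(\gamma)$ is a smooth quasi-affine variety containing a dense open torus, and the ring $K[Y_w(\gamma)]$ of regular functions is not finitely generated.
\end{theorem}

Write $B\subset\GL_n$ for the group of upper triangular matrices and $U$ for its unipotent radical.

\begin{corollary}\label{cor: main}
Let $w$ and $\gamma$ be as in Theorem~\ref{thm: main}.
\begin{enumerate}[(a)]
\item No normal projective compactification of $Y_w(\gamma)$ has a finitely generated Cox ring, and none is of Fano type. This applies in particular to $\overline Y_w(\gamma)$.
\item The variety $Y_w(\gamma)$ is not isomorphic in codimension one to any normal affine variety, and $K[Y_w(\gamma)]$ is not a locally acyclic cluster algebra.
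\item The rings $K[BwB]^B$ and $K[BwB]^U$ of conjugation invariants are not finitely generated.
\end{enumerate}
\end{corollary}

Part (b) is much stronger than the failure of $Y_w(\gamma)$ to be affine, which occurs already for $n=4$; see Example~\ref{ex: 4231}.

One part of the Richardson picture does survive. To a word $\beta$ in the simple transpositions one attaches a variety $Y_\beta(\gamma)$, which equals $Y_w(\gamma)$ when $\beta$ is a reduced word for $w$. Decorating one flag gives a torus bundle $\tY_\beta(\gamma)\to Y_\beta(\gamma)$.

\begin{theorem}\label{thm: cluster intro}
Let $n\geq 3$, and suppose that for each $1\le i\le n-2$ some cyclic rotation of $\beta$ contains the subword $(i,i+1,i,i+1)$. Then $K[\tY_\beta(\gamma)]$ is the upper bound of an explicit seed, whose cluster variables are indexed by the chambers of the wiring diagram of $\beta$ on a cylinder.
\end{theorem}

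The precise statement is Theorem~\ref{thm: upper bound}. On a cylinder, the quiver of the seed can have long chordless oriented cycles. We use them to find, inside a Lusztig variety for $\GL_4$, Zariski's example \cite{Zar} of an infinitely generated section ring on the plane blown up at twelve points.

\begin{theorem}\label{thm: braid intro}
Let $n=4$ and $\beta_0=s_1^3s_3^3s_2^3\,(s_1^2s_3^2s_2^2)^5$. For every $\gamma\in\GL_4(K)$ with distinct eigenvalues, the ring $K[Y_{\beta_0}(\gamma)]$ is not finitely generated.
\end{theorem}

Theorem~\ref{thm: main} follows by realizing $Y_{\beta_0}$ as the generic fiber of a map from $Y_w(\gamma)$ to an affine variety.

The closest earlier results are those of Speyer \cite{Spe} and Gross, Hacking and Keel \cite{GHK}, who found abstract seeds with infinitely generated upper cluster algebras. Our Lemma~\ref{lem: zariski} is Zariski's example written in their language. The coordinates in Section~\ref{sec: cluster} are a periodic form of the chamber minors of \cite{BFZ96,BFZ05,SW}, and quivers of this cylindrical shape appear in \cite{GL}. The stratification we use is Deodhar's \cite{Deo}, in the form applied to Deligne--Lusztig varieties by Dudas \cite{Dud}. Creating multiple arrows by mutating along parallel paths is an idea from \cite{FIL}. The passage from words to permutations imitates the restriction of scalars used for Deligne--Lusztig varieties of braids \cite{DMR}.

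We do not classify the permutations for which finite generation fails, and we have not tried to optimize the number $56$.

\begin{question}
For which $w\in S_n$ is $\overline Y_w(\gamma)$ of Fano type?
\end{question}

Section~\ref{sec: background} collects background on Lusztig varieties and upper bounds. Section~\ref{sec: cluster} proves Theorem~\ref{thm: cluster intro}. The other results are proved in Section~\ref{sec: infinite}, and Section~\ref{sec: examples} contains examples.

\section{Background}\label{sec: background}

We write $[i]=\{1,\dots,i\}$ and use one-line notation for permutations. The group of lower unitriangular matrices is $U_-$. After conjugating, we may assume that $\gamma=\mathrm{diag}(\gamma_1,\dots,\gamma_n)$ with the $\gamma_i$ distinct. The field $K$ is an arbitrary algebraically closed field of characteristic zero, so that our statements can be applied to geometric generic fibers.

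\subsection{Lusztig varieties}

For flags $\CF,\CF'\in\Fl(n)=\GL_n/B$ we write $\CF\xrightarrow{w}\CF'$ if there is a basis $f_1,\dots,f_n$ with
\[
\CF_i=\langle f_1,\dots,f_i\rangle,\qquad \CF'_i=\langle f_{w(1)},\dots,f_{w(i)}\rangle\qquad\text{for all } i.
\]
Thus $\CF\xrightarrow{s_i}\CF'$ means that the two flags differ exactly in their $i$-dimensional subspaces.

\begin{definition}
For a word $\beta=(i_1,\dots,i_r)$ in the alphabet $[n-1]$, also written $s_{i_1}\cdots s_{i_r}$, let
\[
Y_\beta(\gamma)=\bigl\{\CF^0\xrightarrow{s_{i_1}}\CF^1\xrightarrow{s_{i_2}}\cdots\xrightarrow{s_{i_r}}\CF^r\ :\ \CF^r=\gamma\CF^0\bigr\}.
\]
\end{definition}

If a segment of $\beta$ is a reduced word for $v$, the corresponding steps can be replaced by a single step of relative position $v$. Hence braid moves and commutations do not change $Y_\beta(\gamma)$, and $Y_\beta(\gamma)\simeq Y_w(\gamma)$ for a reduced word $\beta$ of $w$. Cyclic rotation of $\beta$ does not change the variety either: send $(\CF^0,\dots,\CF^r)$ to $(\CF^1,\dots,\CF^r,\gamma\CF^1)$.

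The next lemma is essentially in \cite{Lus79}.

\begin{lemma}\label{lem: transverse}
Let $\Gamma$ be $\GL_n$ or $U_-$, and let $C\subset \Fl(n)$ be a $\Gamma$-orbit. Let $Z$ be a smooth equidimensional $\Gamma$-variety with equivariant maps $\phi,\psi:Z\to C$. Then the locus $\{\psi=\gamma \phi\}$ is empty or smooth of pure codimension $\dim C$ in $Z$. In particular, $Y_\beta(\gamma)$ is smooth of pure dimension $r$.
\end{lemma}

\begin{proof}
The orbit $C$ is stable under $\gamma$. We check that $(\phi,\gamma^{-1}\psi)$ is transverse to the diagonal of $C\times C$. By equivariance, it suffices to show that the image of $1-\Ad(\gamma^{-1})$ on $\mathrm{Lie}\,\Gamma$ surjects onto $T_\CF C$ for each $\CF\in C$.

For $\Gamma=U_-$ this operator is invertible. For $\Gamma=\GL_n$ its image consists of the matrices with zero diagonal. A matrix which is orthogonal under the trace form both to this image and to the stabilizer of $\CF$ is diagonal and nilpotent, hence zero.

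For the last claim, take $Z$ to be the variety of all sequences $\CF^0\to\cdots\to\CF^r$ of type $\beta$. It is smooth of dimension $\dim\Fl(n)+r$.
\end{proof}

\begin{lemma}\label{lem: lang}
The map $u\mapsto u^{-1}\gamma u\gamma^{-1}$ is an automorphism of the variety $U_-$.
\end{lemma}

\begin{proof}
For $i>j$, the $(i,j)$ entry of the image is $(\gamma_i/\gamma_j-1)u_{ij}$ plus a polynomial in the entries of $u$ that are closer to the diagonal.
\end{proof}

\subsection{Upper bounds}

We use the upper bounds of \cite{BFZ05} in the following elementary form. Let $L$ be a domain and let $(x_c)$ be a finite family of variables. For each $c$, let $P_c$ be a nonzero polynomial over $L$ in the variables other than $x_c$. We call the $P_c$ \emph{exchange polynomials}.

\begin{definition}\label{def: upper bound}
Inside the ring of Laurent polynomials over $L$, put
\[
R_c=L\bigl[x_c,\ P_c/x_c,\ x_d^{\pm1}\ (d\ne c)\bigr],\qquad \CU_L(P)=\bigcap_c R_c .
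\]
The ring $\CU_L(P)$ is the \emph{upper bound} of the seed $(x_c,P_c)$.
\end{definition}

Expand a Laurent polynomial as $f=\sum_j f_jx_c^{\,j}$, with the $f_j$ free of $x_c$. Then
\begin{equation}\label{eq: membership}
f\in R_c\quad\Longleftrightarrow\quad P_c^{\,j}\text{ divides }f_{-j}\text{ for all }j>0 .
\end{equation}
Moreover, $R_c\simeq L[x_d^{\pm1}\ (d\neq c)][x_c,x_c']/(x_cx_c'-P_c)$.

\subsection{Finite generation}

Finite generation of an algebra is preserved by base change. Also, regular functions on a variety commute with flat base change. We will use these two facts together as follows.

\begin{lemma}\label{lem: fiber}
Let $Y\to S$ be a dominant map of irreducible varieties with $S$ affine, and let $\Omega$ be an algebraic closure of $K(S)$. If $K[Y]$ is finitely generated, then the ring of regular functions on the geometric generic fiber is finitely generated over $\Omega$.
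\end{lemma}

\begin{proof}
That ring is $K[Y]\otimes_{K[S]}\Omega$.
\end{proof}

The geometric generic fiber is reduced, because the characteristic is zero.

\section{Cluster coordinates on Lusztig varieties}\label{sec: cluster}

In this section every letter of $[n-1]$ occurs in $\beta$. We abbreviate $Y=Y_\beta(\gamma)$.

\subsection{Chamber minors and the open torus}

A \emph{decorated flag} is a coset $gU\in\SL_n/U$. It amounts to a flag $\CF$ together with nonzero vectors $\omega_i\in\bigwedge^i\CF_i$ for $0<i<n$, where $\omega_i$ is the wedge of the first $i$ columns of $g$. We let $\omega_0=1$ and let $\omega_n$ be the standard volume element. The leading principal minor $\Delta_i(g)$ is a coordinate of $\omega_i$, and $\Delta_0=\Delta_n=1$. All $\Delta_i$ are nonzero exactly on the big cell $U_-B/B$.

Let $B_i(z)$ be the identity matrix with the block $\left(\begin{smallmatrix} z&-1\\ 1&0\end{smallmatrix}\right)$ inserted in rows and columns $i,i+1$. The map $z\mapsto gB_i(z)B$ parametrizes the flags in relative position $s_i$ to $gB$. The decoration $gB_i(z)U$ of such a flag keeps $\omega_l$ for $l\ne i$, and its new vector $\omega_i'$ is determined by the rule
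\begin{equation}\label{eq: transport}
\omega_i=\omega_{i-1}\wedge a,\quad \omega_i'=\omega_{i-1}\wedge b\quad\Longrightarrow\quad \omega_{i+1}=\omega_{i-1}\wedge a\wedge b .
\end{equation}
So along each step, the decorations of the two flags determine one another.

Let $\tY=\tY_\beta(\gamma)$ be the variety of points of $Y$ with a decoration of $\CF^0$. It is a principal bundle over $Y$ for the diagonal torus $H\subset \SL_n$. Extend the word and the flags to all $j\in\Z$ by $i_{j+r}=i_j$ and $\CF^{j+r}=\gamma\CF^j$. By \eqref{eq: transport}, every $\CF^j$ is then decorated.

\begin{definition}
A \emph{chamber} in row $i$ is a pair $c=(p,q)$ of consecutive occurrences $p<q$ of the letter $i$ in the periodic word. Its \emph{chamber minor} is $\Delta_c=\Delta_i(\CF^j)$ for any $p\le j<q$. We write $c^-$ and $c^+$ for the preceding and following chambers in row $i$. We put
\begin{equation}\label{eq: exchange}
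N_j=\Delta_{i_j-1}(\CF^j)\,\Delta_{i_j+1}(\CF^j),\qquad P_c=\Delta_{c^+}N_p+\Delta_{c^-}N_q .
\end{equation}
\end{definition}

The $l$th decoration vector of $\CF^{j+r}$ equals $h_l\cdot\gamma\omega_l$, where $\omega_l$ is that of $\CF^j$ and $h_l$ is a unit on $\tY$. Hence $\Delta_{c+r}=\eta_c\Delta_c$ for a unit $\eta_c$, where $c+r=(p+r,q+r)$. Let $\eta_1,\dots,\eta_{n-1}$ be these units for the chambers of $\CF^0$, and put
\[
\Lambda=K[\eta_1^{\pm1},\dots,\eta_{n-1}^{\pm1}].
\]
By \eqref{eq: transport}, a step of type $i$ replaces $h_i$ by $h_{i-1}h_{i+1}/h_i$, where $h_0$ and $h_n$ are constants. So every $\eta_c$ is a unit of $\Lambda$.

There are $r$ chambers modulo translation by $r$, namely the chambers on the cylinder. Choose a representative $c$ of each class and put $x_c=\Delta_c$. Every chamber minor is then some $x_c$ times a unit of $\Lambda$.

\begin{lemma}\label{lem: big cell}
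For $(h,z)\in H\times K^r$ put $g_j=hB_{i_1}(z_1)\cdots B_{i_j}(z_j)$. The open subset of $\tY$ where $\CF^0$ lies in the big cell is isomorphic to
\[
\{(h,z)\ :\ \Delta_l(g_r)\ne0\text{ for all }l\},
\]
and under this isomorphism $\Delta_l(\CF^j)=\Delta_l(g_j)$ for $0\le j\le r$.
\end{lemma}

\begin{proof}
Write the decorated flag $\CF^0$ uniquely as $uhU$ with $u\in U_-$ and $h\in H$. Then $\CF^j=ug_jU$ for a unique $z$, and multiplication by $u$ preserves leading principal minors. The condition $\CF^r=\gamma\CF^0$ reads $g_rB=u^{-1}\gamma u\gamma^{-1}B$. By Lemma~\ref{lem: lang}, it has a solution $u$ exactly when $g_rB$ lies in the big cell. This solution is unique and depends regularly on $(h,z)$.
\end{proof}

Let $D_i(g)$ be the minor of $g$ with rows $[i]$ and columns $[i-1]\cup\{i+1\}$. For $i=i_j$ we have
\begin{equation}\label{eq: recursion}
\Delta_i(g_j)=z_j\,\Delta_i(g_{j-1})+D_i(g_{j-1}),\qquad D_i(g_j)=-\Delta_i(g_{j-1}).
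\end{equation}

\begin{corollary}\label{cor: torus}
The open subset of $\tY$ where all $x_c$ are nonzero is a torus with coordinates $x_c$ and $\eta_1,\dots,\eta_{n-1}$. Its image in $Y$ is a torus of dimension $r$.
\end{corollary}

\begin{proof}
The minors $\Delta_l(g_0)$ are coordinates on $H$. By \eqref{eq: recursion}, we may successively replace each $z_j$ by $\Delta_{i_j}(g_j)$. So the $r+n-1$ chamber minors of $\CF^0,\dots,\CF^r$ are torus coordinates. They differ from the stated coordinates by an invertible monomial substitution and constant factors. The image in $Y$ is isomorphic to the subtorus $h=1$.
\end{proof}

\subsection{Allowing one minor to vanish}

Let $\tY_c\subset\tY$ be the open subset where $x_d\ne0$ for all $d\ne c$. Suppose that every letter occurs at least twice in $\beta$. Then $c^\pm$ are not translates of $c$, so $P_c$ is a polynomial over $\Lambda$ in the variables $x_d$ with $d\neq c$.

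\begin{lemma}\label{lem: one minor}
If every letter occurs at least twice in $\beta$, then
\[
K[\tY_c]=\Lambda\bigl[x_c,\ P_c/x_c,\ x_d^{\pm1}\ (d\ne c)\bigr].
\]
\end{lemma}

\begin{proof}
Let $c=(p,q)$ lie in row $i$. After shifting the indices we may assume $p=1$, so that $q\le r$. On $\tY_c$ the flag $\CF^0$ lies in the big cell. By Lemma~\ref{lem: big cell}, $\tY_c$ is the principal open subset of $H\times K^r$ where all chamber minors of $g_0,\dots,g_r$ other than $\Delta_c$ are nonzero. Therefore $K[\tY_c]=A[z_1,\dots,z_r]$, where $A=\Lambda[x_c,x_d^{\pm1}\ (d\neq c)]$.

For $j\ne q$, the coefficient of $z_j$ in \eqref{eq: recursion} is a unit of $A$. By induction, the entries of $g_0,\dots,g_{q-1}$ lie in $A$, and $K[\tY_c]=A[z_q]$.

Let $D'$ be the minor of $g_j$ with rows $[i-1]\cup\{i+1\}$ and columns $[i]$. It is a coordinate of $\omega_i$, so it is the same for all $p\le j<q$. For these $j$, the Desnanot--Jacobi identity gives
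\[
\Delta_{i-1}(g_j)\Delta_{i+1}(g_j)\equiv -D_i(g_j)\,D'\pmod{x_cA}.
\]
Take $j=p$ and $j=q-1$, and use \eqref{eq: recursion}. We get $N_p\equiv\Delta_{c^-}D'$ and $N_q\equiv-D_i(g_{q-1})D'$. Hence
\[
D_i(g_{q-1})N_p+\Delta_{c^-}N_q=x_c\,a\qquad\text{for some }a\in A.
\]
Since $\Delta_{c^+}=z_qx_c+D_i(g_{q-1})$, this says that $P_c/x_c=N_pz_q+a$. As $N_p$ is a unit of $A$, we conclude that $A[z_q]=A[P_c/x_c]$.
\end{proof}

\subsection{The ring of regular functions}

Call $\beta$ \emph{interlaced} if $n\ge3$ and, for each $1\le i\le n-2$, some cyclic rotation of $\beta$ contains the subword $(i,i+1,i,i+1)$. In an interlaced word every letter occurs at least twice.

\begin{lemma}\label{lem: codim}
The varieties $Y$ and $\tY$ are irreducible. If $\beta$ is interlaced, then the complement of $\bigcup_c\tY_c$ in $\tY$ has codimension at least two.
\end{lemma}

\begin{proof}
Let $C_u=U_-uB/B$ for $u\in S_n$. Stratify $Y$ by the sequence $(u_0,\dots,u_r)$ with $\CF^j\in C_{u_j}$. Since $\gamma$ preserves each cell, $u_r=u_0$.

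Consider a projective line of flags obtained by varying the $i$-dimensional subspace. It meets two cells $C_u$ and $C_{us_i}$ with $u<us_i$, the first in an affine line and the second in a point. So there are three kinds of steps, where $s=s_{i_j}$:
\begin{itemize}
\item a \emph{down} step, with $u_j=u_{j-1}s<u_{j-1}$, where $\CF^j$ ranges over an affine line;
\item a \emph{level} step, with $u_j=u_{j-1}<u_{j-1}s$, where $\CF^j$ ranges over a punctured affine line;
\item an \emph{up} step, with $u_j=u_{j-1}s>u_{j-1}$, where $\CF^j$ is determined by $\CF^{j-1}$.
\end{itemize}
Let $e$ be the number of up steps, which is also the number of down steps. Without the condition $\CF^r=\gamma\CF^0$, the sequences of flags in the given cells form a smooth $U_-$-variety of dimension $\dim C_{u_0}+r-e$. By Lemma~\ref{lem: transverse}, the stratum of $Y$ is empty or has dimension $r-e$.

If $e=0$, then $u_j$ is constant and has no descent among the letters of $\beta$, so it is the identity. This stratum is the torus of Corollary~\ref{cor: torus}. Since $Y$ has pure dimension $r$, it is irreducible, and so is $\tY$.

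Now let $\beta$ be interlaced and $e=1$. The up and down steps have the same letter $i$, and the cyclic sequence $(u_j)$ takes two values $u<us_i$. A level step at $us_i$ cannot have letter $i$. So the up step and the following down step are the ends of a chamber $c$ in row $i$.

Suppose that $u$ has a descent $l$. Then $l\ne i$, so every occurrence of $l$ is a level step. It cannot be a level step at $u$. Thus all occurrences of $l$ in the cyclic word lie between the ends of $c$, and $l$ is not a descent of $us_i$. The latter forces $|l-i|=1$, and then the former contradicts interlacing. Therefore $u$ is the identity. On $C_{s_i}$ the only vanishing leading principal minor is $\Delta_i$, so the preimage of this stratum lies in $\tY_c$.
\end{proof}

We can now prove Theorem~\ref{thm: cluster intro}.

\begin{theorem}\label{thm: upper bound}
If $\beta$ is interlaced, then $K[\tY_\beta(\gamma)]=\CU_\Lambda(P)$, with exchange polynomials given by \eqref{eq: exchange}.
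\end{theorem}

\begin{proof}
The variety $\tY$ is smooth and irreducible. By Lemma~\ref{lem: codim}, a rational function is regular on $\tY$ exactly when it is regular on every $\tY_c$. Now apply Lemma~\ref{lem: one minor}.
\end{proof}

The following lemma lets us remove the decoration.

\begin{lemma}\label{lem: cycle}
Suppose that the product $\pi=s_{i_1}\cdots s_{i_r}\in S_n$ is an $n$-cycle. Then $K[\tY]$ is finitely generated whenever $K[Y]$ is. If in addition $\beta$ is reduced, then $Y$ is quasi-affine.
\end{lemma}

\begin{proof}
Grade $K[\tY]$ by the characters of $H$, so that $K[Y]$ is the part of weight zero. Let $\varpi_i$ be the $i$th fundamental weight. The minor $\Delta_i(\CF^0)$ has weight $\varpi_i$, and by \eqref{eq: transport} the minor $\Delta_i(\CF^r)$ has weight $\pi\varpi_i$. So $\eta_i$ has weight $(\pi-1)\varpi_i$. An $n$-cycle fixes no nonzero weight, so these weights span a sublattice of finite index.

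Hence each homogeneous element of $K[\tY]$ has a power in the subring $A$ generated by $K[Y]$ and $\Lambda$. Thus $K[\tY]$ is integral over $A$. Its fraction field is finitely generated over $K$, and so is finite over the fraction field of $A$. If $A$ is finitely generated, then $K[\tY]$ is a finite $A$-module, by finiteness of integral closure.

A monomial in the $\eta_i$ of strictly dominant weight trivializes the pullback under $\CF^0:Y\to\Fl(n)$ of an ample line bundle. If $\beta$ is reduced, this map is a locally closed embedding, so $Y$ is quasi-affine.
\end{proof}

\section{Infinite generation}\label{sec: infinite}

In this section $L$ denotes a field of characteristic zero.

\subsection{Zariski's example as an upper bound}

The following lemma describes plane curves with prescribed multiplicities at twelve points on the coordinate triangle. It goes back to \cite{Zar}; compare \cite{Spe,GHK}. We include a proof.

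\begin{lemma}\label{lem: zariski}
Let $P_i=p_ix_{i-1}^4+q_ix_{i+1}^4$ for $i\in\Z/3$, where $p_i,q_i\in L^\times$. If $\theta=\prod_i p_i/q_i$ is not a root of unity, then $\CU=\CU_L(P)$ is not finitely generated over $L$.
\end{lemma}

\begin{proof}
The ring $\CU$ is graded by total degree. For $f\in\CU$, let $m(f)$ be the least $m\ge0$ such that $(x_1x_2x_3)^mf$ is a polynomial. Let $\CU_{d,m}$ be the space of homogeneous $f\in\CU$ of degree $d$ with $m(f)\le m$.

Let $m\ge1$ and $f\in\CU_{d,m}$. The form $F=(x_1x_2x_3)^mf$ has degree $d+3m$, and \eqref{eq: membership} gives
\begin{equation}\label{eq: restriction}
F|_{x_i=0}=G_iP_i^m ,
\end{equation}
where $G_i$ is a form of degree $d-m$ in the other two variables. All three $G_i$ vanish exactly when $m(f)<m$. Computing the coefficient of $x_i^{d+3m}$ in $F$ in two ways gives
\begin{equation}\label{eq: corner}
p_{i+1}^m\,[x_i^{d-m}]G_{i+1}=q_{i-1}^m\,[x_i^{d-m}]G_{i-1}\qquad(i\in\Z/3).
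\end{equation}
If $m>d$, then all $G_i$ vanish. If $m=d$, then the $G_i$ are constants, and \eqref{eq: corner} forces them to vanish because $\theta^m\ne1$. We conclude that $\CU$ has no nonzero elements of negative degree, that its part of degree zero is $L$, and that $m(f)<\deg f$ for homogeneous $f$ of positive degree.

Suppose that $\CU$ is finitely generated. Choose homogeneous generators of positive degree. Since $m(ff')\le m(f)+m(f')$, there is $\epsilon>0$ such that $m(f)\le(1-\epsilon)\deg f$ for all nonzero homogeneous $f$. We contradict this by finding, for each $d\ge2$, an element of degree $d$ with $m(f)=d-1$.

For $1\le m<d$, the three conditions \eqref{eq: corner} involve disjoint sets of coefficients. So \eqref{eq: restriction} gives $\dim\CU_{d,m}/\CU_{d,m-1}\le3(d-m+1)-3$. Therefore
\[
\dim\CU_{d,d-2}\le\binom{d+2}{2}+3\sum_{m=1}^{d-2}(d-m)=2d^2-2 .
\]
On the other hand, divisibility by $P_i^{\,j}$ imposes at most $4j$ linear conditions on a binary form. By \eqref{eq: membership}, applied to forms $F$ of degree $4d-3$,
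\[
\dim\CU_{d,d-1}\ge\binom{4d-1}{2}-3\sum_{j=1}^{d-1}4j=2d^2+1 .
\]
Thus $\CU_{d,d-1}\neq\CU_{d,d-2}$, as required.
\end{proof}

\subsection{Eliminating variables}

The next operation mutates at one variable and then moves the new variable into the ground field. The lemma is a variant of the mutation invariance of upper bounds \cite[Theorem 1.5]{BFZ05}.

Fix a seed over $L$ with at least two variables, and fix an index $k$. Put $z=P_k/x_k$. The elements $z$ and $x_d$ for $d\ne k$ are algebraically independent over $L$. For $d\ne k$ define
\[
Q_d=P_k|_{x_d=0},\qquad P_d'=P_d|_{x_k=Q_d/z}.
\]

\begin{lemma}\label{lem: eliminate}
Suppose that for every $d\ne k$ the polynomials $Q_d$ and $P_d'$ are nonzero and coprime as Laurent polynomials over $L(z)$. Then $z\in\CU_L(P)$ and
\[
\CU_L(P)\otimes_{L[z]}L(z)=\CU_{L(z)}(P') .
\]
In particular, if $\CU_L(P)$ is finitely generated over $L$, then $\CU_{L(z)}(P')$ is finitely generated over $L(z)$.
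\end{lemma}

\begin{proof}
Since $P_k$ is a polynomial, $z$ lies in every $R_c$. Let $\Sigma=L[z]\setminus\{0\}$, and let $R_d'$ denote the rings of Definition~\ref{def: upper bound} for the new seed. Localization commutes with finite intersections. So it suffices to prove that $\Sigma^{-1}R_k\cap \Sigma^{-1}R_d=R_d'$ for each $d\ne k$.

The ring $\Sigma^{-1}R_k$ is the Laurent polynomial ring over $L(z)$ in the remaining variables, which is $R_d'[1/x_d]$. After the substitution $x_k=P_k/z$, the difference $P_d-P_d'$ is a polynomial divisible by $x_d$. Hence $\Sigma^{-1}R_d=R_d'[1/P_k]$. Finally,
\[
R_d'/x_dR_d'\simeq \bigl(L(z)[x_e^{\pm1}\ (e\ne d,k)]/(P_d')\bigr)[x_d'] .
\]
The image of $P_k$ in this ring is $Q_d$, and multiplication by $Q_d$ is injective by the coprimality assumption. It follows that $R_d'[1/x_d]\cap R_d'[1/P_k]=R_d'$.
\end{proof}

We apply this to a cycle of six diamonds, two of which are drawn below.
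\[
\begin{tikzcd}[row sep=tiny,column sep=small]
 & a_0\arrow[dr] & & a_1\arrow[dr] & \\
\cdots\ b_0\arrow[ur]\arrow[dr] & & b_1\arrow[ur]\arrow[dr] & & b_2\ \cdots\\
 & c_0\arrow[ur] & & c_1\arrow[ur] &
\end{tikzcd}
\]

\begin{proposition}\label{prop: diamonds}
Consider a seed over $L$ with variables $a_j,b_j,c_j$ for $j\in\Z/6$ and exchange polynomials
\begin{equation}\label{eq: diamonds}
P_{a_j}=\ast\, b_j+\ast\, b_{j+1},\qquad P_{c_j}=\ast\, b_j+\ast\, b_{j+1},\qquad P_{b_j}=\ast\, a_{j-1}c_{j-1}+\ast\, a_jc_j ,
\end{equation}
where each $\ast$ stands for some element of $L^\times$. Assume that $P_{a_j}$ and $P_{c_j}$ are not proportional for any $j$. Then $\CU_L(P)$ is not finitely generated.
\end{proposition}

\begin{proof}
First eliminate the twelve variables $a_j,c_j$, one at a time. The exchange polynomials of the remaining variables of these two types do not change. At every stage, the only $b$-variables that can occur in $P_{b_i}$ are $b_{i-1}$ and $b_{i+1}$.

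We check the hypothesis of Lemma~\ref{lem: eliminate} when $k$ is $a_j$ or $c_j$. For $d=b_j$ or $d=b_{j+1}$, the polynomial $Q_d$ is a monomial and $P_d'$ is a nonzero binomial. For any other $d$, we have $P'_d=P_d$, and $Q_d=P_k$ is a linear form involving both $b_j$ and $b_{j+1}$. If $d\in\{a_j,c_j\}$, coprimality holds by assumption. Otherwise it holds because $P_d$ omits one of $b_j,b_{j+1}$.

Let $L_1$ be the resulting ground field. It is generated over $L$ by the twelve algebraically independent elements $P_{a_j}/a_j$ and $P_{c_j}/c_j$. Put $\tau_j=P_{a_j}P_{c_j}/(a_jc_j)$. The new seed is
\[
P_{b_j}=\lambda_jb_{j-1}^2+\mu_jb_{j+1}^2,\qquad \lambda_j\in L^\times\tau_{j-1}^{-1},\quad \mu_j\in L^\times\tau_j^{-1}.
\]

Next eliminate $b_0,b_2,b_4$ in this order, and call the new transcendentals $z_0,z_2,z_4$. When $b_j$ is eliminated, $Q_d$ is a monomial for $d=b_{j\pm1}$. For the other $d$, we have $P'_d=P_d$, and every irreducible factor of $Q_d=P_{b_j}$ involves both $b_{j-1}$ and $b_{j+1}$. The polynomial $P_d$ omits one of these two variables, except when $j=4$ and $d=b_1$. In that case we must compare
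\[
\lambda_4b_3^2+\mu_4b_5^2\qquad\text{and}\qquad \lambda_1\lambda_0^2z_0^{-2}\,b_5^4+\mu_1\mu_2^2z_2^{-2}\,b_3^4 .
\]
A common root of these binary forms would make $z_0/z_2$ algebraic over $L_1$. So they are coprime, and Lemma~\ref{lem: eliminate} applies at each step.

We are left with the variables $b_1,b_3,b_5$ and the exchange polynomials
\[
P_{b_j}=\lambda_j\lambda_{j-1}^2z_{j-1}^{-2}\,b_{j-2}^4+\mu_j\mu_{j+1}^2z_{j+1}^{-2}\,b_{j+2}^4\qquad(j=1,3,5).
\]
This is the seed of Lemma~\ref{lem: zariski}, with
\[
\theta=\prod_{j\text{ odd}}\frac{\lambda_j}{\mu_j}\prod_{j\text{ even}}\Bigl(\frac{\lambda_j}{\mu_j}\Bigr)^2\ \in\ L^\times\cdot\frac{\tau_0\tau_2\tau_4}{\tau_1\tau_3\tau_5}.
\]
Since $\theta$ is transcendental over $L$, it is not a root of unity. So the final upper bound is not finitely generated, and by Lemma~\ref{lem: eliminate} neither is $\CU_L(P)$.
\end{proof}

\subsection{A word on four strands}

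\begin{proof}[Proof of Theorem~\ref{thm: braid intro}]
The word $\beta_0$ consists of six rounds, indexed by $j\in\Z/6$. Each round is a block of $1$'s, then a block of $3$'s, then a block of $2$'s, and every block has length at least two. The word is interlaced, and its product in $S_4$ is the $4$-cycle $s_1s_3s_2$. By Theorem~\ref{thm: upper bound} and Lemma~\ref{lem: cycle}, it suffices to show that $\CU_\Lambda(P)$ is not finitely generated.

Call a chamber \emph{short} if its ends lie in the same block, and \emph{long} otherwise. Let $a_j$ and $c_j$ be the variables of the long chambers in rows $1$ and $3$ that run from round $j$ to round $j+1$. Let $b_j$ be the variable of the long chamber in row $2$ that runs from round $j-1$ to round $j$.

Let $A$ be the polynomial ring over $\Lambda$ in the variables of the short chambers, and let $L$ be its fraction field. For a short chamber $c$, the ring $R_c\otimes_AL$ is the whole Laurent polynomial ring in the long variables. Hence $\CU_\Lambda(P)\otimes_AL$ is the upper bound over $L$ of the seed formed by the long chambers.

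We read off this seed from \eqref{eq: exchange}. Up to units of $\Lambda$, we have $N_p=b_j$ when $p$ is a $1$ or a $3$ in round $j$, and $N_p=a_jc_j$ when $p$ is a $2$ in round $j$. If $c$ is long, then $c^-$ and $c^+$ are short. So the exchange polynomials have the form \eqref{eq: diamonds}.

Up to a unit of $\Lambda$, the ratio of the two coefficients of $P_{a_j}$ is a ratio of two distinct short variables from row $1$. For $P_{c_j}$ it is such a ratio from row $3$. By Corollary~\ref{cor: torus}, these variables are algebraically independent over $\Lambda$, so $P_{a_j}$ and $P_{c_j}$ are not proportional. Proposition~\ref{prop: diamonds} completes the proof.
\end{proof}

\subsection{From words to permutations}

Let $n=4m$ and let $v_1,\dots,v_m\in S_4$. Define $w\in S_n$ by
\begin{equation}\label{eq: w}
w\bigl(4(j-1)+a\bigr)=\begin{cases}4j+v_j(a)&\text{if }1\le j<m,\\ v_m(a)&\text{if }j=m,\end{cases}\qquad a\in[4].
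\end{equation}
Let $\beta$ be the concatenation of reduced words for $v_{m-1},v_{m-2},\dots,v_1,v_m$, in this order. The permutation $w$ is an $n$-cycle exactly when the product of $\beta$ in $S_4$ is a $4$-cycle.

Let $S\subset\Gr(4,n)$ be the set of subspaces $E$ such that
\begin{equation}\label{eq: decomposition}
K^n=E\oplus\gamma E\oplus\cdots\oplus\gamma^{m-1}E .
\end{equation}
It is the nonvanishing locus of a determinant $\delta$, which is a section of $\mathcal O(m)$. So $S$ is affine. For $E\in S$, let $M_E\in\GL(E)$ be $\gamma^m$ followed by the projection to $E$ in \eqref{eq: decomposition}.

\begin{lemma}\label{lem: blocks}
The map $\CF\mapsto\CF_4$ sends $Y_w(\gamma)$ to $S$, and its fiber over $E$ is $Y_\beta(M_E)$. If $m\ge7$, then $M_E$ has distinct eigenvalues on a nonempty open subset of $S$.
\end{lemma}

\begin{proof}
If $\CF\xrightarrow{w}\gamma\CF$, then \eqref{eq: w} gives $\CF_{4j+4}=\CF_4\oplus\gamma\CF_{4j}$ for $j<m$. So $E=\CF_4$ lies in $S$, and $\CF_{4j}=E\oplus\cdots\oplus\gamma^{j-1}E$. A flag refining this partial flag is given by $m$ flags $\CG^1,\dots,\CG^m$ in $E$, through
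\[
\CF_{4(j-1)+a}=\CF_{4(j-1)}\oplus\gamma^{j-1}\CG^j_a .
\]

For any such $\CF$, each subspace of $\CF$ and of $\gamma\CF$ is the sum of its intersections with the summands in \eqref{eq: decomposition}. On $\gamma^jE$ with $1\le j<m$, these two flags induce $\gamma^j\CG^{j+1}$ and $\gamma^j\CG^j$. On $E$ they induce $\CG^1$ and $M_E\CG^m$. Choose in each summand a basis adapted to both induced flags. We see that $\CF\xrightarrow{w}\gamma\CF$ holds exactly when
\[
\CG^m\xrightarrow{v_{m-1}}\CG^{m-1}\xrightarrow{v_{m-2}}\cdots\xrightarrow{v_1}\CG^1\xrightarrow{v_m}M_E\CG^m .
\]
This proves the first claim. The argument applies to all geometric points of $S$, including the generic one.

For the second claim, partition $[n]$ into sets $I_1,\dots,I_4$ of size $m$. Let $\xi_a$ be the sum of the standard basis vectors indexed by $I_a$, and let $E=\langle\xi_1,\dots,\xi_4\rangle$. By the Vandermonde determinant, $E\in S$. By the Cayley--Hamilton theorem,
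\[
M_E\,\xi_a=(-1)^{m-1}\Pi_a\,\xi_a,\qquad \Pi_a=\prod_{i\in I_a}\gamma_i .
\]
It remains to make the $\Pi_a$ distinct. Suppose that two coincide, say $\Pi_1=\Pi_2$. Exchange a fixed $i\in I_1$ with some $l\in I_2$. This multiplies $\Pi_1$ by $\rho=\gamma_l/\gamma_i$ and $\Pi_2$ by $\rho^{-1}$. There are $m\ge7$ possible values of $\rho$. At most six of them make the new products equal to each other or to one of $\Pi_3,\Pi_4$. Choose another value. If $\Pi_3=\Pi_4$, repeat the procedure with $I_3$ and $I_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Put $\sigma=s_1s_3$. Up to commutations and a cyclic rotation, $\beta_0$ is the concatenation
\begin{equation}\label{eq: factorization}
\sigma\cdot\sigma s_2\cdot s_2\cdot(s_2\sigma\cdot\sigma s_2)^5\cdot s_2\sigma
\end{equation}
of fourteen reduced words. Let $n=4m$ with $m\ge14$, and append $m-14$ empty words. Take these $m$ factors to be $v_{m-1},\dots,v_1,v_m$, and define $w$ by \eqref{eq: w}. Then $w$ is an $n$-cycle, so its reduced words contain every letter.

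By Lemma~\ref{lem: transverse}, Corollary~\ref{cor: torus} and Lemmas~\ref{lem: codim} and~\ref{lem: cycle}, the variety $Y_w(\gamma)$ is smooth, irreducible and quasi-affine, and it contains a dense open torus. By Lemma~\ref{lem: blocks}, the geometric generic fiber of $Y_w(\gamma)\to S$ is $Y_{\beta_0}(M)$ for a matrix $M$ with distinct eigenvalues. Its ring of functions is not finitely generated, by Theorem~\ref{thm: braid intro} over the algebraic closure of $K(S)$. By Lemma~\ref{lem: fiber}, neither is $K[Y_w(\gamma)]$.
\end{proof}

\subsection{Cox rings and invariants}

\begin{proof}[Proof of Corollary~\ref{cor: main}]
(a) Let $X$ be a normal projective variety containing $Y_w(\gamma)$ as a dense open subset. It is rational, so its class group is finitely generated. In the Cox ring of $X$, invert the canonical sections of the prime divisors outside $Y_w(\gamma)$. The part of degree zero of the resulting ring is $K[Y_w(\gamma)]$, so the Cox ring is not finitely generated. Varieties of Fano type have finitely generated Cox rings, by \cite[Corollary 1.3.2]{BCHM} applied to a small $\mathbb Q$-factorialization.

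(b) Normal varieties that are isomorphic in codimension one have the same regular functions. Locally acyclic cluster algebras are finitely generated \cite{Mul}.

(c) Let $T\subset\GL_n$ be the diagonal torus. We first show that $K[Y_w(\gamma)]^T$ is not finitely generated. The map $Y_w(\gamma)\to S$ is $T$-equivariant. Let $p_I$ be the Pl\"ucker coordinates on $\Gr(4,n)$, and put
\[
f=\delta^{-\binom n4}\prod_Ip_I^{\,m}\in K[S].
\]
This function is $T$-invariant, since $\delta$ has weight $\det$ and $m\binom{n-1}{3}=\binom n4$. On $\{f\neq0\}$, ratios of Pl\"ucker coordinates whose weights are the simple roots define an equivariant map to $T/K^\times$. Hence $\{f\ne0\}\simeq (T/K^\times)\times S'$ for an irreducible affine variety $S'$. The ring $K[Y_w(\gamma)]^T[1/f]$ is the ring of functions on the preimage of $S'$. The eigenvalues of $M_E$ are constant on $T$-orbits, so they are distinct at the generic point of $S'$. Theorem~\ref{thm: braid intro} and Lemma~\ref{lem: fiber} now give the claim.

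Next let $G=\GL_n$ and
\[
\mathcal Y=\{(g,\CF)\ :\ \CF\xrightarrow{w}g\CF\}\simeq G\times^BBwB,
\]
so that $K[\mathcal Y]^G=K[BwB]^B$. Let $\Omega$ be an algebraic closure of the fraction field of $K[G]^G$. The geometric generic fiber of the characteristic polynomial map is a conjugacy class $G/T$, containing a diagonal matrix $\gamma\in\GL_n(\Omega)$ with distinct entries. The corresponding fiber of $\mathcal Y$ is $G\times^TY_w(\gamma)$. Invariants commute with flat base change, so
\[
K[BwB]^B\otimes_{K[G]^G}\Omega=\Omega[Y_w(\gamma)]^T .
\]
The right side is not finitely generated, by the previous paragraph applied over $\Omega$. So $K[BwB]^B$ is not finitely generated. It is the ring of $T$-invariants in $K[BwB]^U$, so that ring is not finitely generated either.
\end{proof}

\section{Examples}\label{sec: examples}

The following three open Lusztig varieties are successively further from being tori.

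\begin{example}
Let $w=s_1s_2\cdots s_{n-1}$. No nonempty subword of this word has trivial product. So the stratification in the proof of Lemma~\ref{lem: codim} has a single stratum, and $Y_w(\gamma)$ is a torus of dimension $n-1$. Its closure is the permutohedral variety.
\end{example}

\begin{example}\label{ex: 4231}
Let $n=4$ and $w=4231$. Let $e_1,\dots,e_4$ be the standard basis, and put $\xi=e_2+e_3+e_4$ and $\zeta=(\gamma-\gamma_1)\xi$. For $[x:y]\in\PP^1$ consider the flag
\[
\CF_1=\langle\zeta\rangle,\qquad\CF_2=\langle\zeta,\ xe_1+y\xi\rangle,\qquad\CF_3=\langle e_1,\xi,\gamma\xi\rangle .
\]
The vectors $e_1,\xi,\gamma\xi,\gamma^2\xi$ form a basis, so $\gamma\CF_1\not\subset\CF_3$ and $\CF_1\not\subset\gamma\CF_3$. Also
\[
\gamma(xe_1+y\xi)=\gamma_1(xe_1+y\xi)+y\zeta,
\]
so $\CF_2\cap\gamma\CF_2\ne0$. These three conditions characterize the relative position $4231$. Thus $Y_{4231}(\gamma)$ contains a projective line and is not affine.\footnote{As we recall it, a version of the preprint \cite{BHL} asserts that all open Lusztig varieties are affine. This example shows that such an assertion needs a hypothesis on $w$.}

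The varieties of Theorem~\ref{thm: main} fail to be affine for a different reason. They are quasi-affine, so they contain no complete curves.
\end{example}

\begin{example}
For $m=14$, the factorization \eqref{eq: factorization} gives
\begin{gather*}
v_1=v_3=v_5=v_7=v_9=v_{12}=2413,\qquad v_2=v_4=v_6=v_8=v_{10}=v_{14}=3142,\\
v_{11}=1324,\qquad v_{13}=2143 .
\end{gather*}
The permutation $w\in S_{56}$ defined by \eqref{eq: w} is a $56$-cycle of length $247$. The variety $Y_w(\gamma)$ maps to an affine open subset of $\Gr(4,56)$, of dimension $208$. The general fiber is the $39$-dimensional variety of Theorem~\ref{thm: braid intro}.
\end{example}

\end{document}
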